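\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bF{\mathbb{F}}
\newcommand\fH{\mathfrak{H}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cX{\mathcal{X}}
\newcommand\pk{\mathsf{p}}
\newcommand\gk{\mathsf{g}}
\newcommand\kk{\mathsf{k}}
\newcommand\dd{\mathrm{d}}
\newcommand\lsd{\lambda_{\mathrm{sd}}}
\newcommand\lb{\lambda_{\mathrm{b}}}
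\newcommand\lsm{\lambda_{\mathrm{sm}}}
\newcommand\csd{c_{\mathrm{sd}}}
\newcommand\tb{\theta_{\mathrm{b}}}
\newcommand\tsm{\theta_{\mathrm{sm}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The sharp explosion threshold for SRDAEs]
{The sharp explosion threshold for stochastic reaction-diffusion-advection equations with spatially homogeneous colored noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the growth rate of the noise coefficient that separates global solvability from explosion for stochastic reaction-diffusion-advection equations on $\bR^d$. For a diffusion of order $\alpha$, a noise with correlation $|x|^{-\beta}$, a dissipative term $-u^{1+\lsd}$ and a noise coefficient $u^{1+\lsm}$, the threshold is
$$\lsm=\frac{\alpha-\beta}{2\alpha}\max\Big(\frac{\alpha}{d},\lsd\Big).$$
Below it we prove global existence, uniqueness and $L_q(L_p)$-regularity, which enlarges the range in a theorem of Choi, Han and Park. Above it we prove that every nonzero solution explodes with positive probability in any time interval $[0,T]$. This establishes the whole-space form of a conjecture of Salins and Zhang. We also treat the threshold itself.
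\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

\subsection{Goal and Settings}
The subject of this article is the stochastic reaction-diffusion-advection equation (SRDAE)
\begin{equation}\label{eq}
\partial_tu=\phi(\Delta)u+f(u)+\dv G(u)+\sigma(u)\dot W\quad\text{on }(0,\infty)\times\bR^d;\qquad u(0)=u_0\ge0 .
\end{equation}
Its ingredients are the following.
\begin{itemize}
\item $\phi$ is a Bernstein function with $\phi(0+)=0$, and $\phi(\Delta)$ is the Fourier multiplier with symbol $-\phi(|\xi|^2)$.
\item $\dot W$ is a Gaussian noise, white in time. Its spatial correlation $\pi$ is a nonnegative and nonnegative definite tempered measure, with spectral measure $\hat\pi$.
\item The dissipative term $f$, the flux $G$ and the noise coefficient $\sigma$ may grow superlinearly and may depend on $(\omega,t,x)$.
\end{itemize}
The equation of Choi, Han and Park \cite{CHP} is the case $f=\zeta F$, $G=\vec bB$, $\sigma=\xi\varphi$ in their notation. Our goal is to decide how fast $\sigma$ can grow before solutions cease to be global.

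We work on a probability space with a filtration $(\bF_t)$ satisfying the usual conditions. As in \cite{Dal}, $W$ is a cylindrical Wiener process on the Hilbert space $\fH$ defined by
$$\|h\|_{\fH}^2=\iint h(y)h(y-z)\,\dd y\,\pi(\dd z).$$
Since $\pi\ge0$, the inequality $|h_1|\le h_2$ implies $\|h_1\|_\fH\le\|h_2\|_\fH$. We fix an orthonormal basis $(e_i)$ of $\fH$ made of Schwartz functions, so that $W(\dd t,\dd x)=\sum_i(\pi*e_i)(x)\,\dd x\,\dd w^i_t$ with independent Wiener processes $w^i$.

We write $\|\cdot\|_k$ for the norm of $L_k(\bR^d)$, $C_0$ for the continuous functions vanishing at infinity, and $\cX$ for the nonnegative functions in $L_1\cap C_0$. The letters $N$ and $c$ denote positive constants that may change from line to line.

\begin{defn}
A \emph{solution} of \eqref{eq} on $[0,\tau)$ is an adapted process with paths in $C([0,\tau);C_0)$ such that, for every Schwartz function $\psi$ and $t<\tau$,
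\begin{align*}
(u(t),\psi)=(u_0,\psi)&+\int_0^t\big[(u,\phi(\Delta)\psi)+(f(u),\psi)-(G(u),\nabla\psi)\big]\dd s\\
&+\int_0^t\!\!\int\psi\,\sigma(u)\,W(\dd s,\dd x).
\end{align*}
\end{defn}

Under our assumptions, each $\bF_0$-measurable $u_0$ with values in $\cX$ determines a unique maximal nonnegative solution (Section \ref{sec:lip}). Its lifetime is denoted by $\tau_\infty$. If $\tau_\infty<\infty$, then $\|u(t)\|_\infty$ is unbounded on $[0,\tau_\infty)$, and we say that $u$ \emph{explodes}.

\subsection{Background}
We describe earlier results for $f(u)\approx-u^{1+\lsd}$, $|G(u)|\approx u^{1+\lb}$ and $\sigma(u)\approx u^{1+\lsm}$.

\emph{Case 1: No reaction and no advection.}
For the heat equation on an interval with space-time white noise, Mueller \cite{M91} used the total mass to prove non-explosion for $\lsm<1/2$. Mueller and Sowers \cite{MS} proved explosion for large $\lsm$, and Mueller \cite{M00} proved it for all $\lsm>1/2$ by a branching argument. Salins \cite{S25} showed that there is no explosion at $\lsm=1/2$. The real line is treated for $\lsm<1/2$ by Krylov \cite{K99}, and fractional analogues are studied by Bezdek \cite{Bez}.

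For a second-order operator on a bounded domain and the correlation $|x|^{-\beta}$, Franzova \cite{Fr} proved non-explosion for $\lsm<(2-\beta)/(2d)$. Salins and Zhang \cite{SZ25} reached the endpoint. They conjectured that this exponent is critical and left explosion above it open. Their later paper \cite{SZ26} concerns explosion caused by an accretive reaction term, in dimension one with white noise.

\emph{Case 2: Dissipative reaction.}
Put $\kappa=1-\beta/2$. On bounded domains, Salins \cite{S22} excluded explosion under a condition that corresponds to $\lsm<\kappa\lsd/2$. On $\bR^d$, Han and Yi \cite{HY} obtained the range $\lsm<\kappa(1+\lsd)/(d+2)$.

\emph{Case 3: Advection.}
For $d=1$ and white noise, Gy\"ongy \cite{Gy} treated fluxes of quadratic growth, and Han \cite{Han} allowed superlinear noise with $\lb<1$ and $\lsm<1/2$. Choi, Han and Park \cite{CHP} combined the three nonlinearities with the operator $\phi(\Delta)$ in mixed norm spaces, under a ``strongly reinforced Dalang's condition''. A local theory in scaling-critical spaces is due to Agresti, Germ and Veraar \cite{AGV}.

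To our knowledge, these works leave the following questions open.
\begin{enumerate}
\item \textbf{Optimality.} Where does explosion begin when the noise is colored, or when a strong dissipation is present?
\item \textbf{The full range.} Does global solvability for \eqref{eq} hold up to that point, and what happens there?
\item \textbf{Advection.} Can the flux grow at, or faster than, the rate suggested by scaling?
\end{enumerate}
The theorems below address these three questions.

\subsection{Conditions on the operator and the colored noise}

\begin{assumption}[$\alpha,\beta$]\label{ass1}
There are $\alpha\in(0,2]$ and $\beta\in[0,d]$ with $\beta<\alpha$ such that
$$\phi(z)\ge cz^{\alpha/2}\quad(z\ge1),\qquad \pi(\{|x|<\ell\})\le N\ell^{d-\beta}\quad(0<\ell\le1).$$
We set $\eta:=\beta/\alpha$ and $\kappa:=1-\eta$.
\end{assumption}

The Riesz kernel $|x|^{-\beta}$ has index $\beta$, white noise on the line has index $1$, and bounded correlations have index $0$. For Sobolev regularity of order $\gamma\in(0,1)$ we use the reinforced Dalang's condition
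\begin{equation}\label{dal}
\int(1+\phi(|\xi|^2))^{\gamma-1}\hat\pi(\dd\xi)<\infty .
\end{equation}
It holds for every $\gamma<\kappa$, as we check in Section \ref{sec:global}.

\begin{rem}\label{rem:dal}
Let $s=\alpha(1-\gamma)/2$, $1\le r<d/(d-s)$ and $a=d-r(d-s)\in(0,s]$. When $a<d/2$, the strongly reinforced condition \cite[Assumption 1.5]{CHP}, with $\delta_0=\alpha/2$, requires $\int_{|x|<1}|x|^{2a-d}\pi(\dd x)<\infty$. So for every $a$ it gives our bound on $\pi$ with $\beta=(2a)\wedge d<\alpha$. It also gives \eqref{dal}, by \cite[Proposition 1.6]{CHP}. Since $a\mapsto(s-a)/(d-a)$ is decreasing,
\begin{equation}\label{rcomp}
0\le\frac12-\frac1{2r}=\frac{s-a}{2(d-a)}\le\frac{s-\beta/2}{d}=\frac{\alpha}{2d}(\kappa-\gamma).
\end{equation}
\end{rem}

\subsection{Main results}

\begin{assumption}\label{ass2}
The functions $f,G,\sigma$ of $(\omega,t,x,z)$, $z\ge0$, are predictable. They vanish at $z=0$ and are locally Lipschitz in $z$, uniformly in $(\omega,t,x)$. For some $K,\csd,\lsd,\lb,\lsm\ge0$,
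$$f(z)\le-\csd z^{1+\lsd},\qquad|G(z)|\le K(z+z^{1+\lb}),\qquad|\sigma(z)|\le K(z+z^{1+\lsm}).$$
If $\csd=0$ we take $\lsd=0$. If $\alpha\le1$ we require $G\equiv0$.
\end{assumption}

The results are expressed through three rates:
$$\theta:=\max\Big(\frac\alpha d,\lsd\Big),\qquad\tsm:=\frac{2\lsm}{\kappa},\qquad\tb:=\frac{\alpha\lb}{\alpha-1}.$$
If $G\equiv0$, we put $\tb=0$ and omit all terms coming from the flux.

\begin{defn}
The flux is of \emph{Burgers type} if $G=\vec b(\omega,t,x)B(\omega,t,z)$, where $\vec b$ is bounded, $\dv\vec b=0$ in the sense of distributions, $B(0)=0$, and $|\partial_zB|\le K(1+z^{\lb})$. The flux is \emph{admissible} if $\tb<\theta$, or if it is of Burgers type and
$$\tb=\theta\qquad\text{or}\qquad(2-\kappa)(\tb-\theta)<\kappa(\theta-\tsm).$$
\end{defn}

We use the solution spaces of \cite{CHP}. Let $H_p^{\phi,\gamma}=(1-\phi(\Delta))^{-\gamma/2}L_p$, and let $\mathbb H_{p,q}^{\phi,\gamma}(\tau)$ consist of the predictable $v$ with $\bE\int_0^\tau\|v\|_{H_p^{\phi,\gamma}}^q\dd t<\infty$. Put
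$$U_{p,q}^{\phi,\gamma}=L_q\big(\Omega,\bF_0;(H_p^{\phi,\gamma},H_p^{\phi,\gamma-2})_{1/q,q}\big).$$
A process $v\in\mathbb H_{p,q}^{\phi,\gamma}(\tau)$ belongs to $\cH_{p,q}^{\phi,\gamma}(\tau)$ if $\dd v=F\,\dd t+\sum_ig^i\dd w^i_t$ with
\begin{equation}\label{data}
(v(0),F,g)\in U_{p,q}^{\phi,\gamma}\times\mathbb H_{p,q}^{\phi,\gamma-2}(\tau)\times\mathbb H_{p,q}^{\phi,\gamma-1}(\tau,\ell_2).
\end{equation}
It belongs to $\cH_{p,q,loc}^{\phi,\gamma}$ if this holds along a sequence of bounded stopping times increasing to infinity.

\begin{thm}[Global solvability]\label{main}
Suppose that Assumptions \ref{ass1} and \ref{ass2} hold, together with one of the following conditions:
\begin{enumerate}[(a)]
\item $\tsm<\theta$, and $G$ is admissible;
\item $\tsm=\theta=\alpha/d$, $\sigma\ge0$, and $G$ is admissible;
\item $\tsm\vee\tb\le\theta=\lsd$, and $\csd\ge c_*$, where $c_*$ depends only on $d,\alpha,\beta,\phi,\pi,\theta,K$.
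\end{enumerate}
Let $u_0$ be $\bF_0$-measurable with values in $\cX$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq} has a unique nonnegative solution $u$ on $[0,\infty)$.
\item Let $p,q\in(2,\infty)$, and let $\gamma\in(0,1)$ satisfy \eqref{dal}. Unless $G\equiv0$, let also $\gamma<2-2/\alpha$. If $u_0\in U_{p,q}^{\phi,\gamma}$, then $u\in\cH_{p,q,loc}^{\phi,\gamma}$.
\item In (ii), suppose moreover that $\phi(R)/\phi(r)\ge c(R/r)^{\alpha/2}$ for all $0<r\le R$, and that $\frac1q<\nu_1<\nu_2<\frac\gamma2-\frac d{\alpha p}$. Then $u$ is the only nonnegative solution in $\cH_{p,q,loc}^{\phi,\gamma}$. Almost surely, for $s,t\le T$ and $|x-y|\le1$,
$$|u(t,x)-u(s,y)|\le N(\omega,T)\Big(|t-s|^{\nu_1-\frac1q}+\phi(|x-y|^{-2})^{\nu_2-\frac\gamma2}|x-y|^{-\frac dp}\Big).$$
\end{enumerate}
\end{thm}

The second theorem shows that the restriction $\tsm\le\theta$ cannot be relaxed.

\begin{thm}[Explosion]\label{blow}
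Suppose that Assumptions \ref{ass1} and \ref{ass2} hold, that $\phi(z)\le Nz^{\alpha/2}$ for $z\ge1$, and that
\begin{equation}\label{riesz}
\pi(\dd x)=|x|^{-\beta}\dd x,\ \ 0<\beta<d,\qquad\text{or}\qquad\pi\text{ is the Dirac mass},\ \ d=\beta=1 .
\end{equation}
Let $\sigma$ depend only on $z$, with
$$K_0^{-1}z^{1+\lsm}\le\sigma(z)\le K_0z^{1+\lsm},\qquad\tsm>\alpha/d .$$
There is $\varepsilon_0=\varepsilon_0(d,\phi,\beta,\lsm,K_0)>0$ with the following property. If, for some $K_1$,
\begin{equation}\label{small}
|f(z)|\le\varepsilon_0z^{1+\tsm}+K_1z,\qquad|G(z)|\le\varepsilon_0z^{1+(1-1/\alpha)\tsm}+K_1z,
\end{equation}
then $\bP(\tau_\infty\le T)>0$ for every nonrandom $u_0\in\cX\setminus\{0\}$ and every $T>0$.
\end{thm}

If $|f|$ and $|G|$ are bounded by lower powers than those in \eqref{small}, then \eqref{small} holds for every $\varepsilon_0$. The two theorems therefore give the following classification.

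\begin{corollary}\label{cor}
Let $\pi$ be as in \eqref{riesz} with $\beta<\alpha$, and let $u_0\in\cX\setminus\{0\}$. Consider
$$\partial_tu=-(-\Delta)^{\alpha/2}u-\csd u^{1+\lsd}+\vec b\cdot\nabla(u^{1+\lb})+u^{1+\lsm}\dot W,$$
where $\vec b\in\bR^d$, and either $\vec b=0$, or $\alpha>1$ and $\tb\le\theta$. Put
$$\lambda_*:=\frac{\alpha-\beta}{2\alpha}\max\Big(\frac\alpha d,\lsd\Big).$$
\begin{enumerate}[(i)]
\item If $\lsm<\lambda_*$, the solution is global.
\item If $\lsm>\lambda_*$, it explodes with positive probability.
\item If $\lsm=\lambda_*$ and $\lsd\le\alpha/d$, it is global.
\item If $\lsm=\lambda_*$ and $\lsd>\alpha/d$, it is global when $\csd$ is large. It explodes with positive probability when $\csd$ and $|\vec b|$ are small.
\end{enumerate}
\end{corollary}

We now compare these statements with the closest earlier ones.

\emph{1. Comparison with \cite[Theorem 1.17]{CHP}.}
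That theorem assumes the condition of Remark \ref{rem:dal} and $\frac1q+\frac d{\alpha p}<\frac\gamma2$. It requires $\gamma<2-2/\alpha$ if there is a flux, and
$$\lsm<\frac12-\frac1{2r}+\frac1p+\frac{\lsd}{p\vee q},\qquad\lb<\frac\alpha d\Big(1-\frac1\alpha-\frac\gamma2\Big)+\frac1p+\frac{\lsd}{p\vee q}.$$
(The normalization $f(0)=0$ is implicit there, since the solutions are nonnegative.) Put
$$\theta_0:=\max\Big(\frac\alpha d,\frac{\alpha(1+\lsd)}{d+\alpha}\Big)\le\theta .$$
Considering $q\ge p$ and $q<p$ separately gives
$$\frac1p+\frac{\lsd}{p\vee q}\le\theta_0\Big(\frac1q+\frac d{\alpha p}\Big)<\frac{\theta_0\gamma}2 .$$
Together with \eqref{rcomp}, this shows that the hypotheses of \cite{CHP} force $\tsm<\theta_0$ and $\tb<\theta_0$. They are thus contained in case (a).

We have $\theta>\theta_0$ whenever $\lsd>\alpha/d$, and $\theta/\theta_0\to1+d/\alpha$ as $\lsd\to\infty$. In addition, our growth conditions do not involve $p$, $q$ or $\gamma$, so regularity is not traded against growth. As an example, take $d=3$, $\alpha=2$, $\beta=1$ and cubic dissipation. Both \cite{CHP} and \cite{HY} need $\lsm<3/10$, whereas the true threshold is $1/2$.

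\emph{2. Comparison with \cite{SZ25} and \cite{S22}.}
For $\alpha=2$, the two branches of $\lambda_*$ are the sufficient conditions found in these papers, on bounded domains and without advection. Corollary \ref{cor} shows that on $\bR^d$ both are optimal. For $f=G=0$, part (ii) is the whole-space form of the conjecture in \cite{SZ25}. For white noise without drift the threshold goes back to \cite{M00} (see also \cite{Bez}), and there we claim only a different proof.

\emph{3. Comparison with \cite{Han}.}
Take $d=1$, $\alpha=2$, white noise and $f=0$. The stochastic Burgers equation ($\lb=1$) with noise coefficient $u^{1+\lsm}$ is almost surely global if and only if $\lsm\le1/2$. Superquadratic fluxes are allowed when $2\lsm+3\lb<4$.

\begin{rem}
We do not claim that the admissible range of $\lb$ is optimal, or that the sign condition in (b) is necessary. Bounded domains are not treated.
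\end{rem}

\subsection{Strategy and Organization}
Heuristically, diffusion and dissipation flatten a peak of height $H$ and bounded mass at the rate $H^\theta$. The noise and the flux act on it at the rates $H^{\tsm}$ and $H^{\tb}$. For Theorem \ref{main} we make this precise by inserting a damping that depends on $H$ into the mild formulation. The use of the mass comes from \cite{M91}, and the use of its quadratic variation at the endpoint comes from \cite{S25,SZ25}.

The main new ingredient is the Lyapunov functional behind Theorem \ref{blow}. The mass stays bounded, so it cannot detect explosion. It\^o's formula is not available for $\|u\|_n^n$ with $n>1$, because the noise is too rough. We build a substitute $V$ from local averages of $u$ at all scales. The drift of $V$ dominates both its quadratic variation and a superlinear power of $V$. An argument in the spirit of Khasminskii's test \cite{Kh} then gives explosion. No independence between different regions of space is needed, so long-range correlations cause no difficulty.

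The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:pre} contains the kernel and convolution estimates and the local theory.
\item Section \ref{sec:global} proves Theorem \ref{main}.
\item Section \ref{sec:blow} proves Theorem \ref{blow}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}
Assumption \ref{ass1} is in force from now on.

\subsection{Kernels of subordinate Brownian motions}
Let $\gk_s(x)=(4\pi s)^{-d/2}\mathrm e^{-|x|^2/4s}$, and let $S$ be the subordinator with Laplace exponent $\phi$. The semigroup $P_t$ of $\phi(\Delta)$ has the radially decreasing probability density $\pk_t=\bE\,\gk_{S_t}$. We write $\bar t=t\wedge1$ and
$$\Gamma_t[h](x):=\|\pk_t(x-\cdot)h\|_\fH^2 .$$
The centered Hardy--Littlewood maximal function of $v$ is denoted by $v^*$.

\begin{lem}\label{ker}
Let $t>0$.
\begin{enumerate}[(i)]
\item For $j\ge0$ and $k\in[1,\infty]$, $\|\nabla^j\pk_t\|_k\le N\bar t^{-\frac j\alpha-\frac d\alpha(1-\frac1k)}$. For $v\ge0$, $P_tv\le v^*$ and $|\nabla\pk_t|*v\le N\bar t^{-1/\alpha}v^*$.
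\item For $k\in[2,\infty]$,
$$\|\pk_t\|_\fH^2\le N\bar t^{-\eta},\qquad\|\Gamma_t[h]\|_{k/2}\le N\bar t^{-\eta}\|h\|_k^2,\qquad\|\Gamma_t[h]\|_1\le N\bar t^{-d/\alpha}\big\||h|\big\|_\fH^2 .$$
\end{enumerate}
\end{lem}

\begin{proof}
For $a>0$,
$$\bE S_t^{-a}=N\int_0^\infty z^{a-1}\mathrm e^{-t\phi(z)}\dd z\le N\bar t^{-2a/\alpha}.$$
Part (i) follows by averaging the corresponding Gaussian bounds. For the last two, use $\gk_s*v\le v^*$ and $|\nabla\gk_s|\le Ns^{-1/2}\gk_{2s}$.

Since $\pi$ is tempered, $\pi(\{|x|<\ell\})\le N\ell^{d-\beta}(1+\ell)^N$ for all $\ell>0$. Summing over dyadic annuli gives $\int\gk_s\,\dd\pi\le Ns^{-\beta/2}$ for $s\le1$. This integral is nonincreasing in $s$, because $\hat\pi\ge0$. Hence
$$\|\pk_t\|_\fH^2=\int\pk_{2t}\,\dd\pi\le N\bar t^{-\eta}.$$
Minkowski's inequality gives $\|\Gamma_t[h]\|_{k/2}\le\|\pk_t\|_\fH^2\|h\|_k^2$. Finally,
$$\|\Gamma_t[h]\|_1=\iint\pk_{2t}(z)h(y)h(y-z)\,\dd y\,\pi(\dd z)\le\|\pk_{2t}\|_\infty\big\||h|\big\|_\fH^2 .\qedhere$$
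\end{proof}

Let $\cE(v,w)=-(\phi(\Delta)v,w)$ on $H^1(\bR^d)$. This is a Markovian form, so
\begin{equation}\label{markov}
\cE(v,(v-l)_+)\ge\cE((v-l)_+,(v-l)_+)\ge0\qquad(l\ge0).
\end{equation}
Suppose that $|\{v\ne0\}|\le\fm$. Splitting frequencies at $|\xi|=R\ge1$ gives $\|v\|_2^2\le NR^d\fm\|v\|_2^2+NR^{-\alpha}\cE(v,v)$. Therefore, if $\fm$ is small enough,
\begin{equation}\label{fk}
\cE(v,v)\ge c\,\fm^{-\alpha/d}\|v\|_2^2 .
\end{equation}

\subsection{Damped convolutions}
For $\mu\ge0$ define
\begin{align*}
D_\mu[G](t)&=\int_0^t\mathrm e^{-\mu(t-s)}\nabla\pk_{t-s}*G(s)\,\dd s,\\
Z_\mu[h](t,x)&=\int_0^t\!\!\int\mathrm e^{-\mu(t-s)}\pk_{t-s}(x-y)h(s,y)\,W(\dd s,\dd y).
\end{align*}
By the usual equivalence of weak and mild solutions, \eqref{eq} can be written, for any $\mu\ge0$, as
\begin{equation}\label{mild}
u(t)=\mathrm e^{-\mu t}P_tu_0+\int_0^t\mathrm e^{-\mu(t-s)}P_{t-s}(\mu u+f(u))\,\dd s+D_\mu[G(u)](t)+Z_\mu[\sigma(u)](t).
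\end{equation}
Let $L_k^T=L_k((0,T)\times\bR^d)$. For $\mu\ge1$ and $\alpha>1$, Lemma \ref{ker} gives
\begin{equation}\label{D}
\begin{aligned}
\|D_\mu[G]\|_{L_k^T}&\le N\mu^{\frac1\alpha-1}\|G\|_{L_k^T}&&(1\le k\le\infty),\\
\|D_\mu[G]\|_{L_\infty^T}&\le N\|G\|_{L_k^T}&&(k\text{ large}).
\end{aligned}
\end{equation}
Estimate \eqref{Z3} below is a whole-space, damped variant of an estimate in \cite{SZ25}.

\begin{lem}\label{conv}
Let $\mu\ge1$ and $k\ge2$, and let $h\in L_k(\Omega;L_k^T)$ be predictable. Then
\begin{equation}\label{Z1}
\bE\|Z_\mu[h]\|_{L_k^T}^k\le N\mu^{-\kappa k/2}\,\bE\|h\|_{L_k^T}^k .
\end{equation}
If $k>4(1+d/\alpha)/\kappa$, then $Z_\mu[h]$ has paths in $C([0,T];C_0)$, and
\begin{equation}\label{Z2}
\bE\|Z_\mu[h]\|_{L_\infty^T}^k\le N\mu^{1+\frac d\alpha-\frac{\kappa k}2}\,\bE\|h\|_{L_k^T}^k .
\end{equation}
If moreover $0\le h\le\bar h$ for a constant $\bar h$, then
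\begin{equation}\label{Z3}
\bE\|Z_\mu[h]\|_{L_\infty^T}^k\le N\mu^{\frac{2d}\alpha-\frac{\kappa(k-2)}2}\,\bar h^{k-2}\,\bE\int_0^T\|h\|_\fH^2\,\dd t .
\end{equation}
The constants do not depend on $\mu$ or $T$.
\end{lem}

\begin{proof}
Define $Y_\nu$ like $Z_\mu[h]$, with an additional factor $(t-s)^{-\nu}$ in the integrand. The Burkholder--Davis--Gundy and Minkowski inequalities give
$$\big(\bE\|Y_\nu(t)\|_k^k\big)^{2/k}\le N\int_0^t(t-s)^{-2\nu}\mathrm e^{-2\mu(t-s)}\big(\bE\|\Gamma_{t-s}[h(s)]\|_{k/2}^{k/2}\big)^{2/k}\dd s .$$
By Lemma \ref{ker} and Young's inequality in time, for $0\le\nu<\kappa/2$,
$$\bE\|Y_\nu\|_{L_k^T}^k\le N\mu^{\nu k-\kappa k/2}\,\bE\|h\|_{L_k^T}^k .$$
The case $\nu=0$ is \eqref{Z1}.

Now let $\nu=\kappa/4$ and $k>4(1+d/\alpha)/\kappa$. If $0\le h\le\bar h$, we can use instead
$$\|\Gamma_r[h]\|_{k/2}^{k/2}\le\|\Gamma_r[h]\|_\infty^{k/2-1}\|\Gamma_r[h]\|_1\le N\bar r^{-\eta(k/2-1)-d/\alpha}\,\bar h^{k-2}\|h\|_\fH^2 .$$
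The resulting singularity in time is integrable by the choice of $k$, and we get
$$\bE\|Y_\nu\|_{L_k^T}^k\le N\mu^{\nu k-\frac{\kappa k}2-\eta+\frac d\alpha}\,\bar h^{k-2}\,\bE\int_0^T\|h\|_\fH^2\dd t .$$
The factorization formula \cite[Section 5.3]{DZ} reads
$$Z_\mu[h](t)=N\int_0^t(t-s)^{\nu-1}\mathrm e^{-\mu(t-s)}P_{t-s}Y_\nu(s)\,\dd s .$$
The norm of $P_r:L_k\to C_0$ is at most $N\bar r^{-d/(\alpha k)}$, and $\nu k>1+d/\alpha$. So the paths are continuous, and H\"older's inequality gives
$$\|Z_\mu[h]\|_{L_\infty^T}^k\le N\mu^{1+d/\alpha-\nu k}\|Y_\nu\|_{L_k^T}^k .$$
This proves \eqref{Z2} and \eqref{Z3}.
\end{proof}

\subsection{Solvability of equations with Lipschitz coefficients}\label{sec:lip}
Conditioning on an event of $\bF_0$ does not change the equation. For almost sure statements we may therefore assume that, for a constant $M_0$,
\begin{equation}\label{M0}
\|u_0\|_1\le M_0,\qquad\text{and $\|u_0\|_\infty$ is bounded by a constant.}
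\end{equation}

\begin{lem}\label{lip}
Let $f,G,\sigma$ be predictable, bounded, uniformly Lipschitz in $z\in\bR$, and zero for $z\le0$. No sign is imposed on $f$. Let $u_0\in\cX$ satisfy \eqref{M0}. Then \eqref{eq} has a solution $u$ on $[0,\infty)$, and every solution on a random interval agrees with it. Moreover, $u\ge0$, the function $t\mapsto\bE\|u(t)\|_1$ is locally bounded, and
\begin{equation}\label{mean}
\bE\|u(t)\|_1=\bE\|u_0\|_1+\bE\int_0^t\!\!\int f(u)\,\dd x\,\dd s .
\end{equation}
\end{lem}

\begin{proof}
\emph{Existence.} Fix a large $k$. On predictable processes use the sum of the norms of $\mathrm e^{-\mu t}u$ in $L_2(\Omega;L_2^T)$ and in $L_k(\Omega;L_k^T)$. By \eqref{D} and \eqref{Z1}, the undamped mild formulation defines a contraction when $\mu$ is large. By Lemma \ref{conv}, its fixed point has paths in $C([0,T];C_0)$.

\emph{Uniqueness.} Let $u,v$ be solutions that are bounded up to a stopping time $\tau$. Put $J(t)=\sup_x\bE[1_{t\le\tau}|u-v|^2(t,x)]$. Lemma \ref{ker} gives
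$$J(t)\le N\int_0^t\big((t-s)^{-\eta}+(t-s)^{-1/\alpha}\big)J(s)\,\dd s,$$
so $J=0$.

\emph{Nonnegativity.} Replace $\phi(\Delta)$ by $\phi(\Delta)+j^{-1}\Delta$, and keep only the first $j$ terms of the noise. The functions $\pi*e_i$ are bounded. The new equation is therefore coercive and monotone in the triple $H^1\subset L_2\subset H^{-1}$, and it has a variational solution $u_j$, which is also its mild solution.

Apply It\^o's formula to $\|(-u_j)_+\|_2^2$, as in \cite{K07}. The terms containing $f,G,\sigma$ vanish, because these functions are zero on $\{u_j<0\}$. The remaining terms are nonpositive by \eqref{markov}. Hence $u_j\ge0$.

The fixed point maps of the approximate equations are contractions in the weighted $L_2$-norm, uniformly in $j$. By dominated convergence they converge pointwise to the original map. Thus $u_j\to u$, and $u\ge0$.

\emph{The mean.} The function $w=\bE u\in L_2^T$ satisfies $w\le P_t\bE u_0+\mathcal Rw$, where $\mathcal R$ is the space-time convolution with $N(\pk+|\nabla\pk|)$. With the weight $\mathrm e^{-\mu t}$, the positive operator $\mathcal R$ is a contraction on $L_2^T$ and on $L_\infty(0,T;L_1)$. Iterating the inequality gives $w\in L_\infty(0,T;L_1)$. Taking expectations in the mild formulation and integrating in $x$ gives \eqref{mean}.
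\end{proof}

Under Assumption \ref{ass2}, put $f_R(z)=f(z_+\wedge R)$, and define $G_R$ and $\sigma_R$ in the same way. Let $u_R$ be the solution with these coefficients, and let
$$\tau_R=\inf\{t:\|u_R(t)\|_\infty\ge R\},\qquad\tau_\infty=\lim_{R\to\infty}\tau_R .$$
By uniqueness, setting $u=u_R$ on $[0,\tau_R]$ defines the unique maximal nonnegative solution of \eqref{eq}.

\section{Proof of Theorem \ref{main}}\label{sec:global}
Theorem \ref{main} is a consequence of the following properties of the maximal solution.

\begin{thm}\label{local}
Suppose that Assumptions \ref{ass1} and \ref{ass2} and condition \eqref{M0} hold. Let $M>M_0$ and $T>0$.
\begin{enumerate}[(i)]
\item (Control of the mass) We have $\bP(\sup_{t<\tau_\infty}\|u(t)\|_1>M)\le M_0/M$. If $\sigma\ge0$, then also
$$\bP\Big(\int_0^{\tau_\infty}\|\sigma(u)\|_\fH^2\,\dd t>M^2\Big)\le\frac{2M_0}M .$$
\item (Non-explosivity) Suppose that (a), (b) or (c) holds. Let $\varrho$ be the minimum of $T$, of $\inf\{t<\tau_\infty:\|u(t)\|_1>M\}$ and, in case (b), of $\inf\{t<\tau_\infty:\int_0^t\|\sigma(u)\|_\fH^2\dd s>M^2\}$. Then
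$$\lim_{H\to\infty}\bP(\tau_H\le\varrho)=0 .$$
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ We may assume \eqref{M0}. Theorem \ref{local} gives
$$\bP(\tau_\infty\le T)\le\bP(\varrho<T)\le3M_0/M .$$
Since $M$ and $T$ are arbitrary, $\tau_\infty=\infty$ almost surely.

$(ii)$ Let $\tau$ be the minimum of $j$ and the first time at which $\|u\|_1+\|u\|_\infty$ exceeds $j$. These times tend to infinity with $j$. On $(0,\tau]$ the functions $f(u)$, $G(u)$ and $\sigma(u)$ are bounded in $L_p$.

The operator $(1-\phi(\Delta))^{-s/2}$ has the kernel $\kk_s=N\int_0^\infty t^{s/2-1}\mathrm e^{-t}\pk_t\,\dd t\ge0$. By Lemma \ref{ker}, $\nabla\kk_{2-\gamma}\in L_1$ when $\gamma<2-2/\alpha$. Hence $F:=f(u)+\dv G(u)$ is bounded in $H_p^{\phi,\gamma-2}$. For $g^i:=\sigma(u)(\pi*e_i)$, Parseval's identity and Minkowski's inequality give
$$\|g\|_{H_p^{\phi,\gamma-1}(\ell_2)}^2\le\|\kk_{1-\gamma}\|_\fH^2\|\sigma(u)\|_p^2 .$$
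Here $\|\kk_{1-\gamma}\|_\fH^2=\int\kk_{2-2\gamma}\,\dd\pi$ is a multiple of the integral in \eqref{dal}. It is at most $N\int_0^\infty t^{-\gamma}\bar t^{-\eta}\mathrm e^{-t}\dd t$, which shows that \eqref{dal} holds for all $\gamma<\kappa$.

Thus $(u_0,F,g)$ lies in the space in \eqref{data}. For such data and $p,q>2$, the linear equation
$$\dd v=(\phi(\Delta)v+F)\,\dd t+\sum_ig^i\dd w^i_t,\qquad v(0)=u_0,$$
has a solution in $\cH_{p,q}^{\phi,\gamma}(\tau)$. This is \cite[Theorem 2.10]{CHP}, which rests on \cite{NVW}. The difference $u-v$ is an $L_p$-valued solution of the homogeneous equation with zero initial value. Therefore $u=v$.

$(iii)$ Under these hypotheses, every element of $\cH_{p,q}^{\phi,\gamma}(\tau)$ has paths in $C([0,\tau];L_p)$ that are bounded and have the stated modulus of continuity \cite[Theorems 3.11 and 3.12]{CHP}. Such paths are continuous in $C_0$. So uniqueness follows from (i).
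\end{proof}

\subsection{Control of the mass: Proof of Theorem \ref{local}-(i)}
It is enough to prove the two bounds for $u_R$ on $[0,T]$, for all $R$ and $T$. Let $\psi_j(x)=\mathrm e^{-|x|^2/j^2}$. These functions increase to $1$. Since $\phi(0+)=0$ and $\bE\|u_R(t)\|_1$ is bounded, almost surely
$$\epsilon_j:=\big(\|\phi(\Delta)\psi_j\|_\infty+\|\nabla\psi_j\|_\infty\big)\int_0^T\big(\|u_R\|_1+\|G_R(u_R)\|_1\big)\dd t\longrightarrow0 .$$
Because $f\le0$, the martingale
$$X^j_t=M_0+\int_0^t\!\!\int\psi_j\,\sigma_R(u_R)\,W(\dd s,\dd x)$$
satisfies $X^j_t\ge(u_R(t),\psi_j)-\epsilon_j\ge-\epsilon_j$ on $[0,T]$.

Stop $X^j$ when it leaves $(-\delta,M)$. It leaves through $M$ with probability at most $(M_0+\delta)/M$. It leaves through $-\delta$ before time $T$ with probability at most $\bP(\epsilon_j\ge\delta)$. Its stopped quadratic variation has mean at most $(M_0+\delta)M$. Consequently,
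\begin{align*}
\bP\Big(\sup_{t\le T}X^j_t\ge M\Big)&\le\frac{M_0+\delta}M+\bP(\epsilon_j\ge\delta),\\
\bP\big(\langle X^j\rangle_T>M^2\big)&\le\frac{2(M_0+\delta)}M+\bP(\epsilon_j\ge\delta).
\end{align*}
If $\sup_{t\le T}\|u_R(t)\|_1>M$, the first event occurs for all large $j$. If $\sigma\ge0$, then $\langle X^j\rangle_T$ increases to $\int_0^T\|\sigma_R(u_R)\|_\fH^2\dd t$. Letting $j\to\infty$ and then $\delta\to0$ proves both bounds. \qed

\subsection{Non-explosivity: Proof of Theorem \ref{local}-(ii)}
Let $H$ be large and put $\tau=\varrho\wedge\tau_H$. On $[0,\tau]$ we have $0\le u\le H$ and $\|u\|_1\le M$. All integrands are set equal to zero after $\tau$. We abbreviate $Z_\mu=Z_\mu[\sigma(u)]$ and $D_\mu=D_\mu[G(u)]$, and suprema are taken over $[0,\tau]\times\bR^d$. We must show that $\sup u<H$ with probability tending to one. Steps 1--3 treat cases (a) and (b), and Step 4 treats case (c).

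\textbf{Step 1.} The noise term.

Let $\theta'=\theta\vee\tb$ and $\mu=aH^{\theta'}$, where $a>0$ is any fixed constant. We claim that
\begin{equation}\label{Zsmall}
H^{\theta'-\theta-1}\sup|Z_\mu|\longrightarrow0\quad\text{in probability.}
\end{equation}
In case (a), admissibility gives $e:=\theta'-\theta+\lsm-\kappa\theta'/2<0$. We have $\|\sigma(u)\|_k^k\le NMH^{(1+\lsm)k}$. By \eqref{Z2}, the $k$-th moment of the quantity in \eqref{Zsmall} is at most $NH^{ke+\theta'(1+d/\alpha)}$. This tends to zero if $k$ is large.

In case (b), $\theta'=\theta=\alpha/d$ and $\lsm=\kappa\theta/2$. Split $\sigma(u)$ according to whether $u\le\sqrt H$ or $u>\sqrt H$. By \eqref{Z2}, the first part contributes at most $NH^{\theta(1+d/\alpha)-k(1+\lsm)/2}$ to the $k$-th moment. For the second part use \eqref{Z3} with $\bar h=2KH^{1+\lsm}$. The powers of $H$ cancel exactly, and the contribution is at most
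$$N\,\bE\int_0^{\varrho\wedge\tau_\infty}\big\|\sigma(u)1_{u>\sqrt H}\big\|_\fH^2\,\dd t .$$
For each $t<\tau_\infty$ the integrand vanishes when $H$ is large. It is dominated by $\|\sigma(u)\|_\fH^2$, whose integral is at most $M^2$. Dominated convergence proves \eqref{Zsmall}.

\textbf{Step 2.} The case $\tb<\theta$.

We choose $a$ so that the time integral in \eqref{mild} is at most $H/2$. If $\theta=\lsd$, we use
\begin{equation}\label{lin}
\mu z+f(z)\le\mu y\qquad\text{for all }z\ge0,\text{ when }\mu=\csd y^{\theta},
\end{equation}
with $y=H/2$. If $\theta=\alpha/d$, we use $P_ru\le\min(H,NM\bar r^{-d/\alpha})$. This is at most $H/4$ for $r\ge r_H:=(4NM/H)^{\alpha/d}$. The integral is then at most $\mu r_HH+H/4$, and we take $\mu=1/(4r_H)$.

By \eqref{D}, $\sup|D_\mu|\le NH^{1+\lb-\theta(1-1/\alpha)}=o(H)$. So \eqref{mild} gives
$$\sup u\le H/2+o(H)+\sup|Z_\mu|,$$
and \eqref{Zsmall} finishes this case.

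\textbf{Step 3.} The case of a Burgers-type flux with $\tb\ge\theta$.

Here we use the classical fact that such a flux drops out of energy estimates; compare \cite{EZ}. The Lipschitz constant of $G_H$ is at most $NH^{\lb}$. By \eqref{D}, we can fix $a$ so large that, for $\mu=aH^{\theta'}$, the map $v\mapsto D_\mu[G_H(v)]$ has Lipschitz constant at most $1/2$ in $L_\infty^T$ and in $L_2^T$.

For fixed $\omega$ and $\epsilon>0$, let $w$ solve on $[0,\tau]$
\begin{equation}\label{w}
\partial_tw=(\phi(\Delta)+\epsilon\Delta)w+\dv G_H(w)+\mu(u-w)+f(u),\qquad w(0)=u_0 .
\end{equation}
The kernels $\pk_t*\gk_{\epsilon t}$ satisfy the same bounds as $\pk_t$. So $w$ exists by contraction and is bounded and continuous. Since $\epsilon>0$, it also lies in $L_2(0,\tau;H^1)\cap C([0,\tau];L_2)$.

As $\epsilon\to0$, these kernels and their gradients converge in $L_1$ to $\pk_t$ and $\nabla\pk_t$. Subtracting the mild form of \eqref{w} from \eqref{mild} therefore gives
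$$\limsup_{\epsilon\to0}\,\sup|u-w|\le2\sup|Z_\mu| .$$
Fix $\delta\in(0,1/4)$. By \eqref{Zsmall}, with probability tending to one we can choose $\epsilon$ so that
$$|u-w|\le H/4,\qquad\mu|u-w|\le\Lambda:=a\delta H^{1+\theta}.$$
For $l\ge H/2$, test \eqref{w} with $w_l=(w-l)_+$. The flux contributes $-\int\vec b\cdot\nabla\mathcal B(w)\,\dd x$, where $\mathcal B(z)=\int_l^{z\vee l}B(z'\wedge H)\,\dd z'$. This is zero, because $\mathcal B(w)\in W^{1,1}(\bR^d)$ and $\dv\vec b=0$. By \eqref{markov},
\begin{equation}\label{energy}
\frac12\frac{\dd}{\dd t}\|w_l\|_2^2+\cE(w_l,w_l)\le\int(\Lambda+f(u))\,w_l\,\dd x,\qquad w_l(0)=0 .
\end{equation}
Note that $u>H/4$ wherever $w_l>0$. If $\theta=\lsd$, the right side of \eqref{energy} is nonpositive for small $\delta$, and so $w\le H/2$.

If $\theta=\alpha/d$, put $\fm(l)=\sup_{t\le\tau}|\{w(t)>l\}|\le4M/H$. From \eqref{fk} and \eqref{energy} we get $\|w_l\|_2\le N\Lambda\fm(l)^{1/2+\alpha/d}$. Hence
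$$\fm(l')\le N\Lambda^2(l'-l)^{-2}\,\fm(l)^{1+2\alpha/d}\qquad(l'>l\ge H/2).$$
By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, this inequality forces $\fm(l)=0$ at $l=H/2+N\Lambda\fm(H/2)^{\alpha/d}$. Thus, for small $\delta$,
$$w\le H/2+Na\delta M^{\alpha/d}H\le2H/3 .$$
In both cases $u\le w+H/4<H$.

\textbf{Step 4.} Case (c).

Fix $k$ large enough for \eqref{D} and \eqref{Z2}, and put $s=k(1+\theta)$. The quantity $I:=\bE\int_0^\tau\|u\|_s^s\,\dd t$ is finite. We bound it uniformly in $H$ by the splitting used in Marcinkiewicz's interpolation theorem.

Let $\csd\ge1$ be so large that $\epsilon:=\csd^{-\kappa/2}+\csd^{1/\alpha-1}\le1$. Let $y_0\ge1$ be a constant bounding $\|u_0\|_\infty$. For $y\ge y_0$ and $\mu=\csd y^\theta$, \eqref{mild} and \eqref{lin} give
\begin{equation}\label{crit}
u\le2y+|D_\mu|+|Z_\mu| .
\end{equation}
Since $\tsm\vee\tb\le\theta$,
$$y^{-1}\big(\mu^{-\kappa/2}|\sigma(u)|+\mu^{1/\alpha-1}|G(u)|\big)\le2K\epsilon\max\big(u/y,(u/y)^{1+\theta}\big).$$
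Split $\sigma(u)$ and $G(u)$ according to whether $u\le y$ or $u>y$. Where $u>6y$, one of the four resulting convolutions exceeds $y$ in absolute value. Apply Chebyshev's inequality with \eqref{D} and \eqref{Z1}, using the exponent $s+1$ for the low parts and $2$ for the high parts. This gives
$$\bE\int_0^\tau|\{u>6y\}|\,\dd t\le N\epsilon^2\,\bE\int_0^\tau\!\!\int\Big[\Big(\frac uy\Big)^{s+1}1_{u\le y}+\Big(\frac uy\Big)^{2+2\theta}1_{u>y}\Big]\dd x\,\dd t .$$
Multiply by $y^{s-1}$ and integrate over $y\ge y_0$. Since $s>2+2\theta$, we obtain
$$I\le(6y_0)^{s-1}MT+N\epsilon^2I,$$
where $N$ depends only on the parameters listed in (c). Choose $c_*$ so that $N\epsilon^2\le1/2$. Then $I\le2(6y_0)^{s-1}MT$.

Finally, use \eqref{crit} with $y=y_0$. We have $|\sigma(u)|^k+|G(u)|^k\le N(u+u^s)$. So \eqref{D} and \eqref{Z2} bound $\bE\sup u^k$ uniformly in $H$. Hence $\bP(\tau_H\le\varrho)\le NH^{-k}$. \qed

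\section{Proof of Theorem \ref{blow}}\label{sec:blow}
In this section the hypotheses of Theorem \ref{blow} hold. The constant $\varepsilon_0$ is fixed in Section \ref{sec:V}. We write $\lambda=\lsm$ and $\vartheta=\tsm$, so that $\kappa\vartheta=2\lambda$, and we set
\begin{equation}\label{exps}
n=1+\eta\Big(\vartheta-\frac\alpha d\Big),\qquad m=n+\vartheta,\qquad m_0=1+2\lambda+\frac\beta d=m-2(n-1).
\end{equation}
The hypothesis $\vartheta>\alpha/d$ says exactly that $n>1$.

Let $\cK(M,H)$ be the set of $w\in\cX$ such that $\|w\|_1\le M$, $\|w\|_\infty\le4H$, and $w\ge H$ on some ball of volume $M/(16H)$. We call its elements \emph{peaks}.

\begin{thm}\label{lyap}
\leavevmode
\begin{enumerate}[(i)]
\item (Lyapunov functional) There is a functional $V$ on $\cX$ such that
$$|V(w)|\le N\|w\|_n^n,\qquad\lim_{H\to\infty}\ \inf_{\cK(M,H)}V=\infty\quad\text{for each }M>0 .$$
If $u_0$ satisfies \eqref{M0}, then for $t<\tau_\infty$
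\begin{equation}\label{drift}
V(u(t))\ge V(u_0)+\int_0^t\Big(\frac14\|u\|_m^m-N\|u\|_1\Big)\dd s+X_t .
\end{equation}
Here $X$ is a continuous local martingale on $[0,\tau_\infty)$ with $X_0=0$ and
\begin{equation}\label{qv}
\dd\langle X\rangle_t\le N\|u\|_1^{1-\beta/d}\|u\|_m^m\,\dd t .
\end{equation}
\item (Peaks explode) Let $M,T>0$ and $\epsilon\in(0,1)$. There is $H_0$ such that $\bP(\tau_\infty\le T)\ge1-\epsilon$ whenever $H\ge H_0$ and $u_0\in\cK(M,H)$ almost surely. The number $H_0$ depends on $f$ and $G$ only through $K_1$.
\item (Peaks are reached) Let $u_0\in\cX\setminus\{0\}$ be nonrandom, and put $M=8\|u_0\|_1$. For every large $H$ and all sufficiently small $\delta>0$,
$$\bP\big(\tau_\infty>\delta,\ u(\delta)\in\cK(M,H)\big)>0 .$$
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{blow}]
Put $M=8\|u_0\|_1$. Take $H$ large enough for (iii), and for (ii) with time $T/2$ and $\epsilon=1/2$. Then take $\delta<T/2$ as in (iii), and condition on the event there, which belongs to $\bF_\delta$. The process $u(\delta+\cdot)$ starts from a peak and solves an equation satisfying the same hypotheses with the same constants. By (ii), it explodes by time $T/2$ with conditional probability at least $1/2$.
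\end{proof}

\subsection{The Lyapunov functional: Proof of Theorem \ref{lyap}-(i)}\label{sec:V}
For $r\in(0,1]$ let $\rho_r=\gk_{r^{2/\alpha}}$. This Gaussian has the same spatial scale $r^{1/\alpha}$ as $\pk_r$. We need both kernels: $\pk_r$ satisfies $\partial_r\pk_r=\phi(\Delta)\pk_r$, while the light tails of $\rho_r$ give the lower bound \eqref{low}.

\begin{lem}
For nonnegative functions $v_1,v_2,w$ and $r\in(0,1]$,
\begin{gather}
\big\|v_1^{(1-\beta/d)/2}v_2^{1/2}\big\|_\fH^2\le N\|v_1\|_1^{1-\beta/d}\|v_2\|_1,\label{hls}\\
\Gamma_r[\sigma(w)]\le Nr^{-\eta}(P_rw)^{1-\beta/d}P_r(w^{m_0}),\label{up}\\
\|\rho_r(x-\cdot)\sigma(w)\|_\fH^2\ge c_1r^{-\eta}(\rho_r*w)(x)^{2+2\lambda},\label{low}\\
\phi(\Delta)\rho_r\ge-N_1r^{-1}\rho_r,\qquad\pk_r\le N_2(\rho_r+\pk_r*\rho_r).\label{rho}
\end{gather}
\end{lem}

\begin{proof}
The Hardy--Littlewood--Sobolev inequality gives $\|h\|_\fH\le N\|h\|_{2d/(2d-\beta)}$. For white noise this is trivial. H\"older's inequality then gives \eqref{hls}. For \eqref{up}, take $v_1=\pk_r(x-\cdot)w$ and $v_2=\pk_r(x-\cdot)^{1+\beta/d}w^{m_0}$, and use $\|\pk_r\|_\infty^{\beta/d}\le Nr^{-\eta}$.

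Put $\ell=r^{1/\alpha}$ and tile $\bR^d$ by cubes $Q$ of side $\ell$. In both cases of \eqref{riesz} we have $(\int_Qh)^2\le N\ell^\beta\|h\|_\fH^2$ for $h\ge0$. With $\rho=\rho_r(x-\cdot)$, H\"older's inequality gives
$$\int\rho w\le\sum_Q\Big(\int_Q\rho\Big)^{\frac\lambda{1+\lambda}}\Big(\int_Q\rho w^{1+\lambda}\Big)^{\frac1{1+\lambda}}\le N\big(\ell^{\beta/2}\|\rho w^{1+\lambda}\|_\fH\big)^{\frac1{1+\lambda}} .$$
This is \eqref{low}.

A Gaussian satisfies $\rho_r(x+y)+\rho_r(x-y)\ge2\rho_r(x)\rho_r(y)/\rho_r(0)$. Hence $P_t\rho_r(x)\ge\rho_r(x)P_t\rho_r(0)/\rho_r(0)$, with equality at $t=0$. Differentiating at $t=0$ gives
$$\frac{\phi(\Delta)\rho_r(x)}{\rho_r(x)}\ge\frac{\phi(\Delta)\rho_r(0)}{\rho_r(0)}=-N\int\phi(|\xi|^2/\ell^2)\,\mathrm e^{-|\xi|^2}\dd\xi\ge-\frac{N_1}r .$$

If $|x|\le\ell$, then $\pk_r(x)\le N\ell^{-d}\le N\rho_r(x)$. If $|x|>\ell$, radial monotonicity gives
$$\pk_r*\rho_r(x)\ge\pk_r(x)\int_{|y|\le|x|}\rho_r(x-y)\,\dd y\ge c\,\pk_r(x).\qedhere$$
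\end{proof}

\begin{proof}[Proof of Theorem \ref{lyap}-(i)]
\textbf{Step 1.} Definition of $V$.

The constants $a\in(0,1)$, $\Lambda$, $A$ and $\varepsilon_0$ will be chosen in this order. Put
$$h_r=ar^{-1/\vartheta},\qquad\text{so that}\qquad r^{-\eta}h_r^{2\lambda}=a^{2\lambda}r^{-1}.$$
Fix a function $g\ge0$, smooth on $(0,\infty)$, with $g(y)=y^m$ for $y\le1$ and $g(y)=0$ for $y\ge2$. Let
$$\chi(y)=\int_0^y\exp(-\Lambda z^{-2\lambda})\,\dd z .$$
For $\delta\in[0,1)$ define
$$\Psi_\delta(w)=\int_\delta^1\!\!\int h_r^m\,g\Big(\frac{P_rw}{h_r}\Big)\dd x\,\dd r,\qquad\Phi_\delta(w)=\int_\delta^1\!\!\int h_r^m\,\chi\Big(\frac{\rho_r*w}{h_r}\Big)\dd x\,\dd r,$$
and set
$$V_\delta=A\Phi_\delta-\Psi_\delta,\qquad V=V_0 .$$
Roughly, $-\Psi_\delta$ increases through diffusion at the scales where the local average of $u$ is below $h_r$, and $\Phi_\delta$ increases through the noise at the other scales.

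We use two elementary bounds repeatedly. Splitting the integral at the point where $h_r=U$ gives
\begin{equation}\label{rint}
\int_0^1r^{b-1}(U\wedge h_r)^k\,\dd r\le Na^{b\vartheta}U^{k-b\vartheta}\qquad(U\ge0,\ b>0,\ k>b\vartheta),
\end{equation}
with $N$ independent of $a$. H\"older's inequality and the maximal theorem give
\begin{equation}\label{max}
\int(w^*)^{k}(w^{j})^*\,\dd x\le N\int w^{k+j}\,\dd x\qquad(k>0,\ j\ge1).
\end{equation}
Let $(\kk_r,\Theta)$ stand for either $(\pk_r,g)$ or $(\rho_r,\chi)$. In both cases $|\Theta'(y)|\le N(y\wedge1)^{m-1}$, so
\begin{equation}\label{first}
h_r^{m-1}|\Theta'(\kk_r*w/h_r)|\le N(w^*\wedge h_r)^{m-1}.
\end{equation}
In the same way $h_r^m\Theta(\kk_r*w/h_r)\le Nw^*(w^*\wedge h_r)^{m-1}$. Since $m-1>\vartheta$, \eqref{rint} and the maximal theorem give
\begin{equation}\label{size}
\Psi_0(w)+\Phi_0(w)\le N\|w\|_n^n .
\end{equation}

\textbf{Step 2.} It\^o's formula.

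By Theorem \ref{local}-(i), we may stop $u$ so that $\|u\|_1+\|u\|_\infty$ is bounded by a constant. Fix $r$ and $x$. The function $\kk_r(x-\cdot)$ may be used as a test function, by a cutoff argument and Lemma \ref{ker}. With $y=\kk_r*u(t,x)/h_r$, the one-dimensional It\^o formula gives
\begin{equation}\label{ito}
\begin{aligned}
\dd\big[h_r^m\Theta(y)\big]={}&\Big[h_r^{m-1}\Theta'(y)\,(\phi(\Delta)\kk_r)*u+\tfrac12h_r^{m-2}\Theta''(y)\|\kk_r(x-\cdot)\sigma(u)\|_\fH^2\Big]\dd t\\
&+h_r^{m-1}\Theta'(y)\big[\kk_r*f(u)+\nabla\kk_r*G(u)\big]\dd t\\
&+h_r^{m-1}\Theta'(y)\int\kk_r(x-z)\sigma(u(t,z))\,W(\dd t,\dd z).
\end{aligned}
\end{equation}
If $m<2$, then $g''$ is singular at $0$. In that case apply the formula to $g(\cdot+\epsilon)$ and let $\epsilon\to0$. Dominated convergence applies by \eqref{up}, because $m-1-\beta/d>0$.

Let $\delta>0$ be so small that $h_\delta\ge\|u\|_\infty$. By Lemma \ref{ker} and the bounds below, each $\dd t$-term in \eqref{ito} is integrable over $(r,x)\in(\delta,1)\times\bR^d$. We denote the integrals of the first bracket by $\cA\Psi_\delta$ and $\cA\Phi_\delta$. We also put
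$$R_\delta=\int_\delta^1h_r^m\,\big|\{P_ru\ge h_r\}\big|\,\frac{\dd r}r .$$

\textbf{Step 3.} The drift of $\Psi_\delta$.

Let $y=P_ru/h_r$. Since $\phi(\Delta)P_ru=\partial_rP_ru$ and $\partial_rh_r=-h_r/(\vartheta r)$,
$$h_r^{m-1}g'(y)\,\phi(\Delta)P_ru=\partial_r\big[h_r^mg(y)\big]+\frac{h_r^m}{\vartheta r}\big(mg(y)-yg'(y)\big).$$
The function $mg(y)-yg'(y)$ is bounded and vanishes for $y\le1$. Also $g(y)\le Ny$. So the integral of this expression over $(r,x)$ is at most
$$N\|u\|_1-\|P_\delta u\|_m^m+NR_\delta .$$
For the second-order term, use $|g''(y)|\le Ny^{m-2}1_{y\le2}$ and \eqref{up}. Then apply \eqref{rint} with $b=\kappa$, and \eqref{max}. The term is at most
\begin{align*}
N\int\!\!\int_0^1r^{-\eta}(u^*\wedge h_r)^{m-1-\beta/d}(u^{m_0})^*\,\dd r\,\dd x
&\le Na^{2\lambda}\int(u^*)^{m-m_0}(u^{m_0})^*\,\dd x\\
&\le Na^{2\lambda}\|u\|_m^m .
\end{align*}
Both inequalities use $m>m_0$, and $N$ does not depend on $a$. Fix $a$ so that $Na^{2\lambda}\le1/2$. Then
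\begin{equation}\label{APsi}
\cA\Psi_\delta\le-\|P_\delta u\|_m^m+\tfrac12\|u\|_m^m+N_3R_\delta+N\|u\|_1 .
\end{equation}

\textbf{Step 4.} The drift of $\Phi_\delta$.

Now let $y=\rho_r*u/h_r$. We have $\chi''(y)=2\lambda\Lambda y^{-1-2\lambda}\chi'(y)$. By \eqref{low} and \eqref{rho}, the first bracket in \eqref{ito} is at least
$$\big(c_1\lambda\Lambda a^{2\lambda}-N_1\big)\,r^{-1}h_r^m\,y\chi'(y).$$
Fix $\Lambda$ so that the constant in parentheses equals $1$.

Put $y_*=1/(4N_2)$. At a point where $P_ru\ge h_r$, \eqref{rho} gives $y+P_ry\ge4y_*$. At such a point, $(y-y_*)_++P_r(y-y_*)_+\ge2y_*$. Integrating in $x$, and using that $\chi'$ is increasing, we get
$$\big|\{P_ru\ge h_r\}\big|\le\frac1{y_*}\int(y-y_*)_+\,\dd x\le\frac1{y_*\chi'(y_*)}\int y\chi'(y)\,\dd x .$$
Therefore, with $c_2=y_*\chi'(y_*)$,
\begin{equation}\label{APhi}
\cA\Phi_\delta\ge c_2R_\delta .
\end{equation}

\textbf{Step 5.} Values on peaks, and the choice of $A$.

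Let $w\in\cK(M,H)$, and let $B$ be the ball in the definition. Its radius is $c(M/H)^{1/d}$. Let $r\in[H^{-\vartheta},2H^{-\vartheta}]$. Since $\vartheta>\alpha/d$, the radius exceeds $r^{1/\alpha}$ once $H$ is large in terms of $M$. Then $\rho_r*w\ge cH$ on $B$, while $cH\le h_r\le H$. With \eqref{size}, this gives
$$\Phi_0(w)\ge cH^{-\vartheta}H^m|B|=c_3MH^{n-1},\qquad\Psi_0(w)\le N_4MH^{n-1},$$
where $c_3$ and $N_4$ do not depend on $M$ or $H$. Fix
$$A=\max\big(N_3/c_2,\ (N_4+1)/c_3\big).$$
Then $V\ge MH^{n-1}$ on $\cK(M,H)$ for large $H$. Moreover, \eqref{APsi} and \eqref{APhi} give
\begin{equation}\label{AV}
A\,\cA\Phi_\delta-\cA\Psi_\delta\ge\|P_\delta u\|_m^m-\tfrac12\|u\|_m^m-N\|u\|_1 .
\end{equation}

\textbf{Step 6.} The reaction and the flux.

For both kernels, $|\kk_r*f|\le|f|^*$ and $|\nabla\kk_r*G|\le Nr^{-1/\alpha}|G|^*$. Use \eqref{first}, and \eqref{rint} with $b=1$ and $b=1-1/\alpha$. The contribution of the second line of \eqref{ito} to the drift of $V_\delta$ is then bounded in absolute value by
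$$N\int\Big[(u^*)^{n-1}|f(u)|^*+(u^*)^{n-1+\vartheta/\alpha}|G(u)|^*\Big]\dd x .$$
By \eqref{small} and \eqref{max}, this is at most
$$N_5\varepsilon_0\|u\|_m^m+NK_1\int\big(u^n+u^{n+\vartheta/\alpha}\big)\dd x .$$
Fix $\varepsilon_0=1/(8N_5)$. The flux is present only when $\alpha>1$, so the exponents in the last integral lie strictly between $1$ and $m$. By Young's inequality, the whole contribution is at most $\frac14\|u\|_m^m+N\|u\|_1$.

\textbf{Step 7.} The martingale part and the conclusion.

Integrate \eqref{ito} over $r\in(\delta,1)$ and $|x|<L$, using the stochastic Fubini theorem, and form the combination that defines $V_\delta$. The stochastic part is $\iint\Xi_{\delta,L}\,\sigma(u)\,W(\dd t,\dd z)$ for a predictable function $\Xi_{\delta,L}$. Put
$$U=\big[\big((u^*)^{m-1}\big)^*\big]^{1/(m-1)}.$$
By \eqref{first} and \eqref{rint},
$$|\Xi_{\delta,L}|\le N\int_0^1(\pk_r+\rho_r)*(u^*\wedge h_r)^{m-1}\,\dd r\le N\int_0^1(U\wedge h_r)^{m-1}\dd r\le NU^{n-1}.$$
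Two applications of the maximal theorem give $\|U\|_m\le N\|u\|_m$. Apply \eqref{hls} with $v_1=u$ and $v_2=U^{2(n-1)}u^{m_0}$. Since $2(n-1)+m_0=m$ by \eqref{exps},
$$\|U^{n-1}\sigma(u)\|_\fH^2\le N\|u\|_1^{1-\beta/d}\|u\|_m^m .$$
Let $L\to\infty$ and then $\delta\to0$. The functions $\Xi_{\delta,L}$ converge pointwise. By dominated convergence, the stochastic integrals converge to a continuous martingale $X$ that satisfies \eqref{qv}. Also $V_\delta\to V$ pointwise, and $\|P_\delta u\|_m\to\|u\|_m$ boundedly. Inequality \eqref{drift} now follows from \eqref{AV} and Step 6.
\end{proof}

\subsection{Explosion from peaks: Proof of Theorem \ref{lyap}-(ii)}
Put $M_*=2M/\epsilon$. By Theorem \ref{local}-(i), $\sup_{t<\tau_\infty}\|u(t)\|_1\le M_*$ with probability at least $1-\epsilon/2$. Until the mass exceeds $M_*$, \eqref{qv} gives $\langle X\rangle_t\le N_*\int_0^t\|u\|_m^m\dd s$ with $N_*=NM_*^{1-\beta/d}$. The exponential martingale inequality gives
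$$\bP\Big(X_t\le-L-\frac{\langle X\rangle_t}{8N_*}\ \text{ for some }t<\tau_\infty\Big)\le\mathrm e^{-L/(4N_*)} .$$
Choose $L$ so that the right side equals $\epsilon/2$. By \eqref{drift}, outside an event of probability at most $\epsilon$ we have, for all $t<T\wedge\tau_\infty$, both $\|u(t)\|_1\le M_*$ and
$$V(u(t))\ge Y(t):=V(u_0)-L-NM_*T+\frac18\int_0^t\|u\|_m^m\,\dd s .$$
By (i), $Y(0)$ is as large as we wish when $H$ is large. On the other hand, H\"older's inequality gives
$$V(u)\le N\|u\|_n^n\le NM_*^{\frac\vartheta{m-1}}\big(\|u\|_m^m\big)^{\frac{n-1}{m-1}} .$$
Hence $Y'\ge cY^{1+\vartheta/(n-1)}$, where $c$ does not depend on $H$. Since $Y$ is finite on $[0,T\wedge\tau_\infty)$, this forces
$$T\wedge\tau_\infty\le NY(0)^{-\vartheta/(n-1)} .$$
For large $H$ the right side is less than $T$, and then $\tau_\infty<T$. \qed

\subsection{Reaching a peak: Proof of Theorem \ref{lyap}-(iii)}
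We use a short-time change of measure. It plays the part that the support theorem plays in \cite{SZ26}.

\textbf{Step 1.} A deterministic control.

Let $B$ be a ball of volume $M/(16H)$ centered at a fixed point where $u_0>0$. For large $H$ there is a continuous $\psi$, compactly supported in $\{u_0>0\}$, with $1_B\le\psi\le1$ and $\|\psi\|_1\le2|B|$. The function $u_1=u_0+2H\psi$ satisfies
$$\|u_1\|_1\le3M/8,\qquad\|u_1\|_\infty\le3H,\qquad u_1\ge2H\ \text{ on }B .$$
For each $x$, consider the ordinary differential equation
$$\partial_sv=h\,\sigma(v),\qquad v(0)=u_0 .$$
The choice $h(x)=\int_{u_0(x)}^{u_1(x)}\dd z/\sigma(z)$ gives $v(1)=u_1$. This $h$ is continuous and compactly supported in $\{u_0>0\}$. After mollifying it, we obtain $0\le h\in C_c^\infty$ for which
\begin{equation}\label{target}
\|v(1)\|_1\le M/2,\qquad\sup_{s\le1}\|v(s)\|_\infty\le7H/2,\qquad v(1)\ge3H/2\ \text{ on }B .
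\end{equation}

\textbf{Step 2.} Change of measure.

Under \eqref{riesz}, $\hat\pi(\dd\xi)=c|\xi|^{\beta-d}\dd\xi$, and $\int|\hat h|^2|\xi|^{d-\beta}\dd\xi<\infty$. So $\varphi\mapsto(\varphi,h)$ is a bounded linear functional on $\fH$. By Girsanov's theorem, there is a probability $\bQ_\delta$ equivalent to $\bP$ under which $\dot W-\delta^{-1}h1_{t\le\delta}$ has the law of the original noise.

Take $R=5H$. Under $\bQ_\delta$, on $[0,\delta]$, the process $u_R$ solves the truncated equation with $f_R$ replaced by $f_R+\delta^{-1}h\sigma_R$. Since $f_R\le0$, \eqref{mean} gives
\begin{equation}\label{Qmass}
\bE_{\bQ_\delta}\|u_R(t)\|_1\le\|u_0\|_1+\frac1\delta\,\bE_{\bQ_\delta}\int_0^t(h,\sigma_R(u_R))\,\dd s\le N\qquad(t\le\delta),
\end{equation}
with $N$ independent of $\delta$.

Now let $\delta\to0$ in the undamped mild formulation on $[0,\delta]$. The convolutions of the bounded functions $f_R(u_R)$ and $G_R(u_R)$ tend to zero uniformly. By \eqref{Qmass}, $\bE_{\bQ_\delta}\int_0^\delta\|\sigma_R(u_R)\|_k^k\dd t\le N\delta$. Since $Z_0[\cdot](t)=\mathrm e^tZ_1[\mathrm e^{-s}\,\cdot\,](t)$, estimate \eqref{Z2} shows that the stochastic convolution tends to zero uniformly, in $\bQ_\delta$-probability.

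The strong continuity of $P_t$ on $C_0$ gives, uniformly in $t\le\delta$ and $x$,
$$v(t/\delta)=P_tu_0+\frac1\delta\int_0^tP_{t-s}\big(h\,\sigma_R(v(s/\delta))\big)\dd s+o(1).$$
The factor in Gronwall's inequality on $[0,\delta]$ does not depend on $\delta$. Hence
$$\sup_{t\le\delta}\|u_R(t)-v(t/\delta)\|_\infty\longrightarrow0\quad\text{in $\bQ_\delta$-probability.}$$
By bounded convergence, the middle expression in \eqref{Qmass} at $t=\delta$ tends to $\|v(1)\|_1\le M/2$. Markov's inequality and \eqref{target} now give
$$\liminf_{\delta\to0}\bQ_\delta\big(\tau_R>\delta,\ u(\delta)\in\cK(M,H)\big)\ge\frac12 .$$
Since $\bQ_\delta$ and $\bP$ are equivalent, this event has positive $\bP$-probability for all small $\delta$. \qed

\end{document}
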